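\documentclass{amsproc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ml}{\mathcal}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IS}{\mathbb{S}}

\begin{document}

\title[Sub-Riemannian quantum limits in the periodic case]{Invariance of sub-Riemannian quantum limits in the periodic case: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the horizontal Laplacian on the unit tangent bundle of a closed surface of curvature $\pm1$, perturbed by a small potential. Rivi\`ere proved that the quantized components of its quantum limits are invariant under the Hamiltonian flow of the fiberwise average of the potential. We give a short proof of this theorem, based on the gap between Landau levels and on a commutator with one explicit vector field. No normal form is involved, and the lower bound on the size of the perturbation is no longer needed.
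\end{abstract}

\maketitle

\section{Introduction}

Let $\ml{M}:=SM$ be the unit tangent bundle of a closed oriented Riemannian surface $(M,g)$ whose curvature is a constant $K\in\{-1,1\}$. We write $X$ for the geodesic vector field, $V$ for the generator of the $2\pi$-periodic rotation $\varphi_V^t$ of the fibers, and $X_\perp:=[X,V]$. The structure equations are~\cite[\S3.5]{PSU}
\begin{equation}\label{e:commutators}
[X_\perp,X]=KV,\qquad [V,X]=-X_\perp,\qquad [V,X_\perp]=X.
\end{equation}
All three fields preserve the Liouville measure $\mu_L$, which defines the norm $\|\cdot\|$ and the scalar product of $L^2(\ml{M})$. We fix $W\in\ml{C}^\infty(\ml{M},\IR)$ and we set
$$L:=-X^2-X_\perp^2,\qquad N:=-iV,\qquad \ml{H}_h:=h^2L+\delta_h^2W,\qquad 0<h\leq1,$$
where
\begin{equation}\label{e:strength}
\delta_h>0\qquad\text{and}\qquad\lim_{h\to0^+}\delta_h=0.
\end{equation}
We are interested in solutions of
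\begin{equation}\label{e:eigenvalue}
\ml{H}_h\psi_h=E_h\psi_h,\qquad\|\psi_h\|=1,\qquad E_h\to E_0>0,
\end{equation}
where $h$ runs through a sequence tending to $0$. They are smooth by H\"ormander's theorem on sums of squares~\cite{Hormander}. A weak limit $\nu$ of the measures $|\psi_h|^2d\mu_L$ is called a \emph{quantum limit}. Following Arnaiz and Rivi\`ere~\cite{AR, Riviere}, one splits it according to the frequency of $\psi_h$ along the fibers:
$$\nu=\nu_{\text{comp}}+\overline{\nu}_\infty+\sum_{k\geq0}\left(\nu_{k,\infty}^++\nu_{k,\infty}^-\right).$$
Only the measures $\nu_{k,\infty}^\pm$ will concern us, and they can be described directly. Set
$$e_k:=\frac{E_0}{2k+1},\qquad I_k:=\left\{t>0:\ |(2k+1)t-E_0|<t\right\},$$
and choose $\theta\in\ml{C}^\infty_c(I_k,[0,1])$ equal to $1$ near $e_k$. Then, after extraction,
\begin{equation}\label{e:def-measure}
\forall a\in\ml{C}^0(\ml{M}),\qquad\int_{\ml{M}}a\,d\nu_{k,\infty}^\pm=\lim_{h\to0^+}\int_{\ml{M}}a\left|\theta(\pm h^2N)\psi_h\right|^2d\mu_L.
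\end{equation}
We take~\eqref{e:def-measure} as the definition. The one in~\cite{Riviere} is phrased with Weyl symbols in local charts, and Appendix~\ref{a:comparison} checks that it yields the same measures.

\subsection{Main result}

For a smooth function $f$ on $\ml{M}$ and for $\ell\in\IZ$, we write
$$\widehat{f}_\ell:=\frac{1}{2\pi}\int_0^{2\pi}e^{-i\ell t}f\circ\varphi_V^t\,dt\qquad\text{and}\qquad\Omega_f:=X(f)X_\perp-X_\perp(f)X.$$

\begin{theorem}\label{t:main}
Assume~\eqref{e:strength} and~\eqref{e:eigenvalue}. For all $k\geq0$ and all $a\in\ml{C}^1(\ml{M})$,
$$\int_{\ml{M}}\left(X(\widehat{W}_0)X_\perp-X_\perp(\widehat{W}_0)X\right)(a)\,d\nu_{k,\infty}^\pm=0.$$
\end{theorem}

Under the additional hypothesis $h/\delta_h\to0$, this is the main theorem of Rivi\`ere~\cite[Th.~1.3]{Riviere}. The statement above also covers the case $\delta_h=h$, which is left open in~\cite[\S4.2]{Riviere}, and all weaker perturbations. Like that reference, it says nothing about $\overline{\nu}_\infty$.

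The original proof corrects the test function by a normal form of order four. It then follows the Weyl expansion of a commutator beyond its principal term, and it controls the errors through the Rothschild--Stein estimates and through microlocal bounds from~\cite{AR} on powers of the ladder operators. We need none of these steps, because we correct the eigenfunction instead. We show that $\theta(h^2N)\psi_h$ lies within $\ml{O}(\delta_h^2h)$ of the $k$-th Landau level, a space on which $h^2L$ equals $(2k+1)h^2N$ up to a constant. In commutator identities, $\ml{H}_h$ may therefore be replaced by the first order operator $(2k+1)h^2N+\delta_h^2W$, whose commutators with functions and vector fields are given by the Leibniz rule. Starting from~\eqref{e:def-measure}, the only tools are Fourier series and the eigenfunction expansion of an elliptic operator.

\subsection{Relation with earlier works}

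Invariance of quantum limits under the Reeb flow, here $\varphi_V^t$, goes back to Colin de Verdi\`ere, Hillairet and Tr\'elat~\cite{CHT}, and to~\cite{AR} for the individual measures $\nu_{k,\infty}^\pm$. We reprove it for these measures along the way. The cutoff $\theta(h^2N)$ and the final average over the fibers are taken from~\cite{Riviere}. The principle that a degenerate spectrum lets a small potential create a second invariance comes from Weinstein's averaging method~\cite{Weinstein}, as applied to Zoll manifolds by Maci\`a and Rivi\`ere~\cite{MR}. For sub-Laplacians, joint spectral calculus was used by Letrouit~\cite{Letrouit}, and the reduction to the Reeb field on each Landau level by Benedetto~\cite{Benedetto}.

On an eigenspace of $N$, the operator $L$ is a magnetic Laplacian on $M$. The computation of its Landau levels with the ladder operators $X\pm iX_\perp$ of~\cite{GK} is classical, and a Toeplitz calculus on these levels was developed by Charles~\cite{Charles} and Kordyukov~\cite{Kordyukov}. The closest result in that setting is due to Charles and Lefeuvre~\cite[Th.~1.3]{CL}. On hyperbolic surfaces, they obtain the second invariance by Weinstein averaging in a magnetic pseudodifferential calculus. In our notation, their statement has $\delta_h=h$, a potential defined on $M$, and $\psi_h$ in a single eigenspace of $N$. It also reaches higher energies than those considered here. Finally, our test vector field is the prequantum lift of Kostant and Souriau~\cite{Kostant, Souriau}. Up to signs, its symbol consists of the leading terms of the test symbol in~\cite[\S4]{Riviere}. What we add is the estimate~\eqref{e:distance}, together with the observation that it makes all the other terms unnecessary.

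\subsection{Organization of the article}

Section~\ref{s:prelim} describes the joint spectrum of $L$ and $N$. Section~\ref{s:landau} bounds the distance to the Landau level. Two invariance identities are derived in Section~\ref{s:invariance}, and they are combined in Section~\ref{s:end}. Pseudodifferential operators appear only in Appendix~\ref{a:comparison}, in order to compare definitions.

\section{Spectral preliminaries}\label{s:prelim}

From now on, $k$ and $\theta$ are fixed and $h$ is small. Remainders involving functions or operators are measured in $L^2$, and constants never depend on $h$.

\subsection{Ladder operators}

Let $D:=X+iKX_\perp$, so that $D^*=-X+iKX_\perp$. The relations~\eqref{e:commutators} give
\begin{equation}\label{e:ladder}
D^*D=L-N,\qquad DD^*=L+N,\qquad ND=D(N+K).
\end{equation}
It follows that $N$ commutes with $D^*D$, hence with $L$, and that
\begin{equation}\label{e:LD}
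LD=DD^*D-ND=D(L-2N-K).
\end{equation}
The operator $L+N^2$ is elliptic and commutes with $N$. Thus $L^2(\ml{M})$ has an orthonormal basis of smooth joint eigenfunctions of $(L,N)$. We denote by $\Sigma$ the set of joint eigenvalues $(\lambda,n)$. By~\eqref{e:ladder}, one has $|n|\leq\lambda$ on $\Sigma$. Bounded functions of $(L,N)$ act diagonally in this basis, so they preserve $\ml{C}^\infty(\ml{M})$.

We call an $h$-independent operator \emph{horizontal of order $j$} if it is a finite sum of terms $bZ_1\cdots Z_r$ with $b\in\ml{C}^\infty(\ml{M})$, $0\leq r\leq j$ and $Z_i\in\{X,X_\perp\}$. For instance, $V=K[X_\perp,X]$ is horizontal of order $2$, and hence so is every smooth vector field.

\begin{lemma}\label{l:horizontal}
If $T$ is horizontal of order $j\in\{1,2\}$, then
$$\forall f\in\ml{C}^\infty(\ml{M}),\qquad\|Tf\|\leq C_Th^{-j}\|(1+h^2L)f\|.$$
\end{lemma}

\begin{proof}
The identity $\|Xf\|^2+\|X_\perp f\|^2=\langle Lf,f\rangle$ settles the case $j=1$. Applying it to $Df$ and using~\eqref{e:ladder}, \eqref{e:LD} and $|n|\leq\lambda$, we get
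$$\|XDf\|^2+\|X_\perp Df\|^2=\langle(L-N)(L-2N-K)f,f\rangle\leq6\|(1+L)f\|^2.$$
For real $f$, the left-hand side is the sum of the four terms $\|Z_1Z_2f\|^2$. The case $j=2$ follows by separating real and imaginary parts.
\end{proof}

\subsection{Landau levels}

For $j\geq0$, we set $\Lambda_j(n):=(2j+1)n+Kj(j+1)$.

\begin{lemma}\label{l:gap}
Let $J\subset I_k$ be compact. There is $c>0$ such that, for $h$ small and for all $(\lambda,n)\in\Sigma$ with $h^2n\in J$ and $\lambda\neq\Lambda_k(n)$,
$$h^2|\lambda-\Lambda_k(n)|\geq c\qquad\text{and}\qquad|h^2\lambda-E_h|\geq c.$$
If $e_k\notin J$, the second inequality also holds when $\lambda=\Lambda_k(n)$.
\end{lemma}

\begin{proof}
Let $f\neq0$ be a joint eigenfunction for $(\lambda,n)$. We have $ND^jf=(n+jK)D^jf$ and $(L-N)D=D(L-N)-2D(N+K)$. Since $\Lambda_0(n)=n$ and $\Lambda_{j+1}(n)-\Lambda_j(n)=2(n+(j+1)K)$, induction gives $(L-N)D^jf=(\lambda-\Lambda_j(n))D^jf$. Therefore
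$$\|D^{j+1}f\|^2=(\lambda-\Lambda_j(n))\|D^jf\|^2,\qquad j\geq0.$$
If $\lambda<\Lambda_{k+1}(n)$, the case $j=k+1$ forces $D^{k+1}f=0$, and the last index $j\leq k$ with $D^jf\neq0$ satisfies $\lambda=\Lambda_j(n)$. In other words,
\begin{equation}\label{e:levels}
\lambda\in\{\Lambda_0(n),\ldots,\Lambda_k(n)\}\cup[\Lambda_{k+1}(n),\infty).
\end{equation}
Now let $t:=h^2n\in J$. Uniformly in $t$,
$$h^2\Lambda_k(n)-E_h=(2k+1)(t-e_k)+o(1),$$
which proves the last assertion. By the definition of $I_k$, this quantity has modulus at most $t+o(1)$. If $\lambda\neq\Lambda_k(n)$, then~\eqref{e:levels} yields $h^2|\lambda-\Lambda_k(n)|\geq2t-o(1)$, and so $|h^2\lambda-E_h|\geq t-o(1)$.
\end{proof}

Since $(h^2L-E_h)\psi_h=-\delta_h^2W\psi_h$, Lemma~\ref{l:gap} implies that
\begin{equation}\label{e:concentration}
\forall\vartheta\in\ml{C}^\infty_c(I_k\setminus\{e_k\}),\qquad\vartheta(h^2N)\psi_h=\ml{O}(\delta_h^2).
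\end{equation}

\section{Reduction to one Landau level}\label{s:landau}

We introduce
$$\Theta_h:=\theta(h^2N),\qquad u_h:=\Theta_h\psi_h,\qquad S_h:=h^2\left(L-\Lambda_k(N)\right).$$
The $k$-th Landau level is the kernel of the symmetric differential operator $S_h$. We let $v_h$ be the orthogonal projection of $u_h$ onto it. Both $u_h$ and $v_h$ are images of $\psi_h$ under functions of $(L,N)$ bounded by $1$, and $(1+h^2L)\psi_h=\ml{O}(1)$. Hence, by Lemma~\ref{l:horizontal}, every horizontal operator $T$ of order $j\in\{1,2\}$ satisfies
\begin{equation}\label{e:apriori}
\|T\psi_h\|+\|Tu_h\|+\|Tv_h\|=\ml{O}(h^{-j}).
\end{equation}
This applies with $j=2$ to $h^{-2}S_h$. For $b\in\ml{C}^\infty(\ml{M})$, it applies with $j=1$ to
\begin{equation}\label{e:Sb}
h^{-2}[S_h,b]=-2X(b)X-2X_\perp(b)X_\perp+L(b)+i(2k+1)V(b).
\end{equation}

\begin{lemma}\label{l:reduction}
As $h\to0^+$,
\begin{align}
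(\ml{H}_h-E_h)u_h&=o(\delta_h^2h^2),\label{e:quasimode}\\
u_h-v_h&=\ml{O}(\delta_h^2h).\label{e:distance}
\end{align}
\end{lemma}

\begin{proof}
Multiplication by $\widehat{W}_\ell$ shifts the eigenvalues of $N$ by $\ell$, and $\sum_\ell\ell^2\|\widehat{W}_\ell\|_\infty$ is finite because $W$ is smooth. By Taylor's formula,
\begin{equation}\label{e:cutoff}
\begin{split}
[\Theta_h,W]&=\sum_{\ell\in\IZ}\widehat{W}_\ell\left(\theta(h^2N+h^2\ell)-\theta(h^2N)\right)\\
&=-ih^2V(W)\,\theta'(h^2N)+\ml{O}(h^4).
\end{split}
\end{equation}
As $\Theta_h$ commutes with $L$, we have $(\ml{H}_h-E_h)u_h=\delta_h^2[W,\Theta_h]\psi_h$. Moreover, $\theta'(h^2N)\psi_h\to0$ by~\eqref{e:concentration}. This proves~\eqref{e:quasimode}.

The operator $S_h\Theta_h=\Theta_hS_h$ also commutes with $L$. Therefore
$$(\ml{H}_h-E_h)S_hu_h=\delta_h^2\left([W,\Theta_h]S_h\psi_h+\Theta_h[W,S_h]\psi_h\right)=\ml{O}(\delta_h^2h),$$
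by~\eqref{e:apriori}, \eqref{e:Sb} and~\eqref{e:cutoff}. The expansions of $u_h-v_h$ and of $S_hu_h=S_h(u_h-v_h)$ only involve joint eigenvalues with $h^2n\in\supp\theta$ and $\lambda\neq\Lambda_k(n)$. The two inequalities of Lemma~\ref{l:gap} thus give
$$c\|u_h-v_h\|\leq\|S_hu_h\|,\qquad\left(c-\delta_h^2\|W\|_\infty\right)\|S_hu_h\|\leq\|(\ml{H}_h-E_h)S_hu_h\|.$$
Since $\delta_h\to0$, we obtain~\eqref{e:distance}.
\end{proof}

\section{Invariance of the limit measure}\label{s:invariance}

To a function $a\in\ml{C}^\infty(\ml{M},\IR)$ with $V(a)=0$, we attach the vector field
$$Y_a:=KaV+\Omega_a.$$
This section establishes the following two identities.

\begin{prop}\label{p:invariance}
Let $a,b\in\ml{C}^\infty(\ml{M},\IR)$ with $V(a)=0$. Then
$$\int_{\ml{M}}V(b)\,d\nu_{k,\infty}^+=0\qquad\text{and}\qquad\int_{\ml{M}}Y_a(W)\,d\nu_{k,\infty}^+=0.$$
\end{prop}

\subsection{The test vector field}

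\begin{lemma}\label{l:contact}
If $V(a)=0$, then $\Omega_a$ and $Y_a$ commute with $V$. Moreover, $Y_a^*=-Y_a$, and $[L,Y_a]$ is horizontal of order $2$.
\end{lemma}

\begin{proof}
By~\eqref{e:commutators}, $VX(a)=-X_\perp(a)$ and $VX_\perp(a)=X(a)$. Hence
$$[V,Y_a]=[V,\Omega_a]=-X_\perp(a)X_\perp+X(a)X-X(a)X+X_\perp(a)X_\perp=0.$$
The divergence of $Y_a$ is $KV(a)+[X_\perp,X](a)=0$, so $Y_a^*=-Y_a$. In the brackets with $X$ and $X_\perp$, the components along $V$ cancel, and there remains
\begin{align*}
[X,Y_a]&=\left(Ka+X^2(a)\right)X_\perp-\left(XX_\perp(a)\right)X,\\
[X_\perp,Y_a]&=\left(X_\perp X(a)\right)X_\perp-\left(Ka+X_\perp^2(a)\right)X.
\end{align*}
We conclude with $[Z^2,Y_a]=Z[Z,Y_a]+[Z,Y_a]Z$ for $Z\in\{X,X_\perp\}$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:invariance}}

Let $B$ be a differential operator with $B^*=\pm B$. Since $\ml{H}_h-E_h$ is symmetric,
$$|\langle[\ml{H}_h,B]u_h,u_h\rangle|\leq2\|(\ml{H}_h-E_h)u_h\|\,\|Bu_h\|.$$
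Since $S_hv_h=0$, we have $\langle[S_h,B]v_h,v_h\rangle=0$. Together with $[S_h,B]^*=\mp[S_h,B]$, this gives
$$\langle[S_h,B]u_h,u_h\rangle=\langle[S_h,B]u_h,u_h-v_h\rangle\mp\langle u_h-v_h,[S_h,B]v_h\rangle.$$
Now $\ml{H}_h-S_h$ equals $(2k+1)h^2N+\delta_h^2W$ up to an additive constant. Lemma~\ref{l:reduction} therefore yields
\begin{multline}\label{e:master}
\left|\left\langle\left[(2k+1)h^2N+\delta_h^2W,B\right]u_h,u_h\right\rangle\right|\\
\leq o(\delta_h^2h^2)\|Bu_h\|+\ml{O}(\delta_h^2h)\left(\|[S_h,B]u_h\|+\|[S_h,B]v_h\|\right).
\end{multline}

We first take $B=b$. The commutator on the left is $-i(2k+1)h^2V(b)$. By~\eqref{e:apriori} and~\eqref{e:Sb}, the right-hand side is $\ml{O}(\delta_h^2h^2)$. Hence
$$\int_{\ml{M}}V(b)|u_h|^2d\mu_L=\ml{O}(\delta_h^2).$$

We then take $B=Y_a$. By Lemma~\ref{l:contact}, the commutator on the left is $-\delta_h^2Y_a(W)$, and $[S_h,Y_a]=h^2[L,Y_a]$. Both $Y_a$ and $[L,Y_a]$ are horizontal of order $2$. By~\eqref{e:apriori}, the right-hand side of~\eqref{e:master} is thus $o(\delta_h^2)+\ml{O}(\delta_h^2h)$. Dividing by $\delta_h^2$, we get
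$$\int_{\ml{M}}Y_a(W)|u_h|^2d\mu_L=o(1).$$
In view of~\eqref{e:def-measure}, the proposition follows by letting $h\to0^+$.\qed

\section{Proof of the main Theorem}\label{s:end}

The functions $\overline{\psi_h}$ also solve~\eqref{e:eigenvalue}, and $|\theta(-h^2N)\psi_h|=|\theta(h^2N)\overline{\psi_h}|$. It is thus enough to treat $\nu^+:=\nu_{k,\infty}^+$. By linearity and density, we may take $a$ real and smooth.

The first identity of Proposition~\ref{p:invariance}, applied to $b\circ\varphi_V^t$, shows that $\nu^+$ is invariant under $\varphi_V^t$. Averaging over $t$, we deduce that $\nu^+(Z(f))=\nu^+(Z(\widehat{f}_0))$ for every smooth $f$ and every vector field $Z$ commuting with $V$. By Lemma~\ref{l:contact}, this applies to $\Omega_{\widehat{W}_0}$ and to $Y_{\widehat{a}_0}$. Using also $\Omega_{f_1}(f_2)=-\Omega_{f_2}(f_1)$ and $V(\widehat{W}_0)=0$, we find
$$\nu^+\big(\Omega_{\widehat{W}_0}(a)\big)=\nu^+\big(\Omega_{\widehat{W}_0}(\widehat{a}_0)\big)=-\nu^+\big(Y_{\widehat{a}_0}(\widehat{W}_0)\big)=-\nu^+\big(Y_{\widehat{a}_0}(W)\big).$$
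The last term vanishes by the second identity of Proposition~\ref{p:invariance}. This proves Theorem~\ref{t:main}.\qed

\appendix

\section{Comparison with the microlocal definition}\label{a:comparison}

We verify here that the measures defined in~\cite[\S2.2]{Riviere} satisfy~\eqref{e:def-measure}.

Let us first recall their construction. Take isothermal coordinates $(x,y)\in U_0$, in which $g=e^{2\rho}(dx^2+dy^2)$, with $\rho$ extended to a smooth compactly supported function on $\IR^2$. If $z$ denotes the angle in the fibers, then $V=\partial_z$ and $d\mu_L=e^{2\rho}dxdydz$ on $\ml{U}_0:=U_0\times\IS^1$. For $(q,p)\in T^*(\IR^2\times\IS^1)$, put
$$H_1:=p(X),\qquad H_2:=p(X_\perp),\qquad H_3:=p(V),\qquad G:=1+H_1^2+H_2^2.$$
Then $G+H_3^2\asymp\langle p\rangle^2$. Given a smooth cutoff $\chi$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, put
$$\chi_R^B:=\chi\left(\frac{H_1^2+H_2^2+H_3^2}{R}\right),\qquad\chi_\varepsilon^C:=\chi\left(\frac{\varepsilon H_3}{\sqrt{G}}\right).$$
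A nonnegative measure $\mu_\infty$ on $\ml{U}_0\times\IR$ is defined, along subsequences, by
$$\mu_\infty(b):=\lim_{\varepsilon\to0}\lim_{R\to\infty}\lim_{h\to0}\left\langle\Op_h^w\left(b(q,hH_3)(1-\chi_\varepsilon^C)(1-\chi_R^B)\right)\phi_h,\phi_h\right\rangle$$
for $b\in\ml{C}^\infty_c(\ml{U}_0\times\IR)$. Here $\Op_h^w$ is the Weyl quantization, the scalar product is that of $L^2(dxdydz)$, and $\phi_h:=\kappa e^\rho\psi_h$, where $\kappa\in\ml{C}^\infty_c(U_0)$ equals $1$ near the projection of $\supp b$. The measure $\nu_{k,\infty}^\pm$ of~\cite{Riviere} is the restriction of $\mu_\infty$ to the slice $\ml{U}_0\times\{\pm e_k\}$.

Let $\ml{S}^m$ be the class of symbols all of whose derivatives are $\ml{O}(\langle p\rangle^m)$, uniformly in $h$. We use two standard facts~\cite[Th.~4.18, Th.~4.23, \S5.3]{Zworski}. First, $\Op_h^w(\sigma)=\ml{O}(1)$ on $L^2$ if $\sigma\in\ml{S}^0$. Second, $\Op_h^w(\sigma_1)\Op_h^w(\sigma_2)=\Op_h^w(\sigma_1\sigma_2)+\ml{O}(h)$ on $L^2$ if $\sigma_1\in\ml{S}^{-m}$ and $\sigma_2\in\ml{S}^m$.

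\begin{lemma}\label{l:comparison}
For $a\in\ml{C}^\infty_c(\ml{U}_0)$ and $\vartheta\in\ml{C}^\infty_c(\IR\setminus\{0\},\IR)$,
$$\mu_\infty(a\otimes\vartheta^2)=\lim_{h\to0^+}\int_{\ml{M}}a\left|\vartheta(h^2N)\psi_h\right|^2d\mu_L.$$
\end{lemma}

\begin{proof}
Fix $R$ and $\varepsilon$, and let $\sigma:=a(q)\vartheta(hH_3)^2\in\ml{S}^0$. The operator $\Op_h^w(\vartheta(hH_3))=\vartheta(h^2N)$ commutes with $\kappa e^\rho$, so the composition rule gives
$$\langle\Op_h^w(\sigma)\phi_h,\phi_h\rangle=\int_{\ml{M}}a\left|\vartheta(h^2N)\psi_h\right|^2d\mu_L+\ml{O}(h).$$
It remains to see that the two cutoffs play no role. On $\supp\sigma$ one has $|H_3|\gtrsim h^{-1}$, hence $\sigma\chi_R^B=0$ for $h$ small. On $\supp\chi_\varepsilon^C$ one has $G\asymp_\varepsilon\langle p\rangle^2$. Consequently $\tau:=\sigma\chi_\varepsilon^C/G$ belongs to $\ml{S}^{-2}$, and $h^{-2}\tau$ belongs to $\ml{S}^0$. The differential operator $Q_h:=e^\rho(1+h^2L)e^{-\rho}$ has its Weyl symbol in $G+h\ml{S}^2$, and $Q_h\phi_h=\ml{O}(1)$ by~\eqref{e:apriori}. Therefore
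\[
\Op_h^w(\sigma\chi_\varepsilon^C)\phi_h=\Op_h^w(\tau)Q_h\phi_h+\ml{O}(h)=\ml{O}(h).\qedhere
\]
\end{proof}

By Lemma~\ref{l:comparison} and by~\eqref{e:concentration}, applied to $\psi_h$ and to $\overline{\psi_h}$, the measure $\mu_\infty$ gives no mass to the sets $\{(q,t):\pm t\in I_k\setminus\{e_k\}\}$. Choosing $\vartheta(t)=\theta(\pm t)$ in the lemma then gives~\eqref{e:def-measure} for $a\in\ml{C}^\infty_c(\ml{U}_0)$. A partition of unity and the bound $\|\theta(\pm h^2N)\psi_h\|\leq1$ extend it to all $a\in\ml{C}^0(\ml{M})$.

\end{document}
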